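\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[cm]{fullpage}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newcommand{\cL}{\mathcal L}
\newcommand{\cA}{\mathcal A}
\newcommand{\cR}{\mathcal R}
\newcommand{\cE}{\mathcal E}
\newcommand{\cK}{\mathcal K}
\newcommand{\ff}{\mathfrak f}
\newcommand{\bb}{\mathbf b}
\newcommand{\e}{\mathrm e}
\newcommand{\one}{\mathbf 1}

\begin{document}

\title{The order of magnitude of the number of ternary Egyptian fractions with prime denominator}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $A_3(p)$ count the positive integers $m$ for which $m/p$ is a sum of three unit fractions. We prove that the sum of $A_3(p)$ over the primes $p\le x$ has order $x(\log x)^3$, as conjectured by Luca and Pappalardi. More precisely, we find the order of the contribution of each dyadic range of numerators below $x$, counted with or without multiplicity. We also show that $A_3(p)\gg(\log p)^4$ for almost all primes $p$.
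\end{abstract}

A \emph{ternary representation} of the fraction $m/n$ is a triple of positive integers $m_1\le m_2\le m_3$ with
$$
\frac mn=\frac1{m_1}+\frac1{m_2}+\frac1{m_3}.
$$
Background on such representations can be found in \cite{Guy}. We write $r_3(m,n)$ for their number, and study
$$
A_3(n)=\#\{m\in\mathbb N:\ r_3(m,n)>0\}.
$$
Croot, Dobbs, Friedlander, Hetzel and Pappalardi \cite{CDFHP} proved that $A_3(n)\le n^{1/2+o(1)}$. For prime denominators, Luca and Pappalardi \cite{LP} obtained
$$
x(\log x)^3\ll\sum_{p\le x}A_3(p)\ll x(\log x)^5,
$$
and conjectured that the lower bound is the true order. Mond and Portier \cite{MP} reduced the upper bound to $x(\log x)^3(\log\log x)^2$. We prove the conjecture.

\begin{theorem}\label{main}
We have
$$
\sum_{p\le x}A_3(p)\asymp x(\log x)^3\qquad\text{as }x\to\infty.
$$
\end{theorem}

This follows from a sharp estimate for each range of numerators. Put
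$$
\cR(x,M)=\sum_{p\le x}\ \sum_{M\le m<2M}r_3(m,p),\qquad
\cA(x,M)=\#\{(m,p):\ p\le x,\ M\le m<2M,\ r_3(m,p)>0\}.
$$

\begin{theorem}\label{local}
For large $x$, uniformly for $1\le M\le x/2$, we have
$$
\cR(x,M)\asymp x\Big(\log\frac xM\Big)^2\qquad\text{and}\qquad
\cA(x,M)\asymp\min\Big\{M\pi(x),\ x\Big(\log\frac xM\Big)^2\Big\}.
$$
\end{theorem}

To deduce Theorem \ref{main}, sum over $M=1,2,4,\ldots$. For the upper bound, note that $m\le3p$ and apply Theorem \ref{local} with $6x$ in place of $x$. We also show that the lower bound holds for almost every individual prime.

\begin{theorem}\label{typical}
There is a constant $c_0>0$ such that $A_3(p)\ge c_0(\log p)^4$ for all but $O(x/(\log x)^3)$ primes $p\le x$.
\end{theorem}

Together with Theorem \ref{main}, this shows that for almost all primes the ratio $A_3(p)/(\log p)^4$ lies between $c_0$ and any given function tending to infinity.

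Elsholtz and Tao \cite{ET} proved that $\sum_{p\le x}r_3(4,p)$ lies between constant multiples of $x(\log x)^2$ and $x(\log x)^2\log\log x$, and predicted the former order. Theorem \ref{local} agrees with this for bounded $M$, but Theorem \ref{main} requires uniformity in $M$. The two terms in the minimum cross at $M\asymp(\log x)^3$; see Pomerance and Weingartner \cite{PW} for earlier results on this transition.

As in \cite{LP}, a solution is of Type I if $p$ divides exactly two denominators, and of Type II if it divides exactly one. (The names are interchanged in \cite{ET}.) The difficulty lies in Type II, where
$$
p=acum-f,\qquad f\mid a^2um+1.
$$
The Brun--Titchmarsh inequality in the variable $c$ loses a factor $\log\log x$, because $c$ may be small. We therefore also sieve in the other variables. When $a<um$ we use Weil's bound, and remove the divisor weight coming from the product $um$ by a variance estimate in $c$. When $a>um$ we use automorphic forms, averaged over the level. These two methods do not overlap, and we arrange that each loses only powers of $\log x$ at the common boundary.

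\section{Preliminaries}

Throughout, $x$ is large and $\cL=\log x$. The letters $p,\ell$ denote primes, $k\sim K$ means $K\le k<2K$, and $\e(\xi)=e^{2\pi i\xi}$. The number $\varepsilon>0$ is arbitrarily small, and implied constants may depend on it. We write $\tau$ for the divisor function and put $\eta(k)=k/\varphi(k)$, so that $\eta(kk')\le\eta(k)\eta(k')$.

\subsection{The two types of solutions}

The following parametrization is well known; see \cite{ET,LP}.

\begin{lemma}\label{param}
For each prime $p$, all but $O(1)$ of the ternary representations of the fractions $m/p$, $m\ge1$, arise as follows. There are positive integers $a,b,c,t,u$ with $a\le b$, $(a,b)=1$ and $a+b=ct$ such that, with $n=um$, one of the following holds.
\begin{itemize}
\item[(I)] The denominators are $abu,\ pacu,\ pbcu$. Moreover $p=abn-t$ and $actn\le6p$.
\item[(II)] The denominators are $pabu,\ acu,\ bcu$. Moreover $pt=abn-1$, $acn\le3p$, and for some positive integer $f$,
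$$
p=acn-f,\qquad tf=a^2n+1.
$$
\end{itemize}
\end{lemma}

\begin{proof}
If $p\mid m$, or if $p$ divides all the denominators, we obtain a ternary representation of an integer. There are finitely many of these. Otherwise the denominators are $w,pag,pbg$ with $p\nmid w$, or $pw,ag,bg$ with $p\nmid abg$, where $a\le b$ and $(a,b)=1$. Put $t=mw-p$ or $t=(mw-1)/p$, respectively. In both cases $t/w=(a+b)/(abg)$, and $t$ is a positive integer coprime to $w$. Hence $a+b=ct$ and $abg=cw$ for an integer $c$. As $(c,ab)=1$, we get $g=cu$ and $w=abu$.

In case (I), $p=t(acn-1)-a^2n\ge t(acn/2-1)$, because $a\le ct/2$. This gives $actn\le6p$ if $acn\ge3$. Otherwise $acn=2$ and $t\le p+4\le3p$. In case (II), $f=acn-p$ satisfies $tf=an(a+b)-pt=a^2n+1$, and $acnt\le2abn=2(pt+1)\le3pt$.
\end{proof}

\subsection{Sieves and divisor sums}

We use the Brun--Titchmarsh inequality in the following form. If $r\ge1$ and $s$ are integers, $Z\ge1$, and $I$ is an interval of length at most $Z$, then
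\begin{equation}\label{BT}
\#\{j\in I:\ rj+s\text{ is prime}\}\ll\eta(r)Z/\log2Z.
\end{equation}
By the fundamental lemma \cite[Lemma 6.3]{IK}, for each $D\ge2$ there are weights $\lambda_d\in[-1,1]$ of \emph{level} $D$ with the following properties. They are supported on odd squarefree $d\le D$, they satisfy $\lambda_1=1$ and $\sum_{d\mid k}\lambda_d\ge0$ for every integer $k$, and
\begin{equation}\label{sieve}
\sum_{(d,r)=1}\lambda_dg(d)\ll\frac{\eta(r)}{\log D}
\end{equation}
for every $r\ge1$ and every multiplicative $g$ with $(\ell-3)/\ell^2\le g(\ell)\le1/(\ell-1)$ for $\ell\nmid2r$. In particular $\sum_{d\mid k,\,(d,r)=1}\lambda_d$ is nonnegative, and it equals $1$ if $k$ is a prime exceeding $D$.

\begin{lemma}\label{eta}
Let each of $a,c,t,u,m$ run over a dyadic interval. Then $\eta(k)^4$ has bounded mean if $k$ is one of these variables, if $k=acum-1$, or if $k=ct-a$. Here terms with $k\le0$, and in the last case terms with $(a,ct)>1$, are replaced by zero.
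\end{lemma}

\begin{proof}
Fix all but one variable. In the second case leave free the one among $a,c,u,m$ with the longest range, and in the third case the one among $c,t$. Then $k=rj+s$ with $(r,s)=1$, $j\sim Z$ and $k\le(2Z)^4$. Since $\tau(k)\ll Z^{1/2}$, we have
$$
\eta(k)^4\ll\sum_{v\mid k}v^{-1/2}\ll\sum_{v\mid k,\ v\le Z}v^{-1/2}.
$$
The sum over $j$ is therefore $\ll\sum_{v\le Z}v^{-1/2}(Z/v+1)\ll Z$.
\end{proof}

We need two results on divisor sums. Shiu's theorem \cite{Shiu} gives, for multiplicative $g$ with $0\le g\le\tau^2$, for $X\ge2$ and for $q\le X^{1-\varepsilon}$,
\begin{equation}\label{shiu}
\sum_{\substack{k\le X\\ k\equiv1\ (q)}}g(k)\ll\frac{X}{\varphi(q)\log X}\exp\Big(\sum_{\ell\le X}\frac{g(\ell)}\ell\Big).
\end{equation}
Let $\rho_n(k)$ be the number of roots of $n\nu^2+1\equiv0\pmod k$. It is at most $4$ on prime powers. So the Erd\H os-type bound \cite[Theorem 7.1]{ET} gives, for $X>1$ and $n\le X^6$,
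\begin{equation}\label{erdos}
\sum_{j\le X}\tau(nj^2+1)\ll X\sum_{k\le X}\frac{\rho_n(k)}k.
\end{equation}
We write $\chi_n=\big(\frac{-4n}{\cdot}\big)$, a nonprincipal character modulo $4n$. Given $U,M\ge1$, we put
\begin{equation}\label{w}
N=UM,\qquad w(n)=\#\{(u,m):\ u\sim U,\ m\sim M,\ um=n\}.
\end{equation}
Thus $w\le\tau$, and $w$ is supported on $[N,4N)$. The character sum argument in the next lemma follows \cite[Proposition 1.4]{ET} and \cite{MP}.

\begin{lemma}\label{div}
Let $A,U,M\ge1$ and $y\ge2$.
\begin{itemize}
\item[(i)] $\displaystyle\sum_nw(n)\eta(n)\sum_{k\le y}\frac{\rho_n(k)}{\varphi(k)}\ll N\log y$.
\item[(ii)] If $A\le N$ and $g$ is multiplicative with $0\le g\le\tau^2$, then
$$
\sum_{a\sim A}\sum_nw(n)\eta(an)g(a^2n+1)\ll\frac{AN}{\log2N}\exp\Big(\sum_{\ell\le N}\frac{g(\ell)}\ell\Big).
$$
\item[(iii)] $\displaystyle\sum_{a\sim A}\sum_nw(n)\eta(an)\tau(a^2n+1)\ll AN\log2AN$.
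\end{itemize}
\end{lemma}

\begin{proof}
By symmetry, assume $U\le M$.

(i) We have $1/\varphi(k)\ll\sum_{vj=k}1/(v^2j)$ and $\rho_n(vj)\le4\tau(v)\rho_n(j)$. Also $1*\chi_n\ge0$, and $\rho_n(2^ij)\le4(1*\chi_n)(j)$ for odd $j$. Hence the sum in (i) is
$$
\ll\sum_{u\sim U}\eta(u)\sum_{m\sim M}\eta(m)\sum_{v\le y}\frac{\chi_{um}(v)}v\sum_{j\le y/v}\frac1j.
$$
For each $u,m$, the terms with $v>M^{3/2}$ contribute $O(\log y)$ to the sum over $v$. This follows from the P\'olya--Vinogradov inequality and partial summation, since $4um\le16M^2$. For odd $v\le M^{3/2}$ we sum over $m$ first. The sum $\sum_{m\sim M}\eta(m)(\frac mv)$ is $O(M)$ if $v$ is a square. Otherwise it is $O(v^{1/2}(\log2M)^2)$, by P\'olya--Vinogradov and $\eta=1*(\mu^2/\varphi)$. Summing over $v$ and $u$ proves (i).

(ii) Use $\eta(m)\ll\sum_{v\mid m,\,v\le\sqrt m}v^{-1/2}$. For fixed $a,u,v$, apply \eqref{shiu} with $q=a^2uv$ and $X=3a^2uM$. Here $3N\le X\le24M^6$ and $q\le X^{11/12}$, while $X/\varphi(q)=3M\eta(auv)/v$. Now sum over $v,a,u$, using Lemma \ref{eta}.

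(iii) For $A\le N$ use (ii). For $A>N$, the same inequality for $\eta(a)$, together with \eqref{erdos} and $\rho_{nv^2}\le\rho_n$, gives
$$
\sum_{a\sim A}\eta(a)\tau(a^2n+1)\ll\sum_{v\le\sqrt{2A}}v^{-1/2}\sum_{j\le2A/v}\tau(nv^2j^2+1)\ll A\sum_{k\le2A}\frac{\rho_n(k)}k.
$$
Then apply (i).
\end{proof}

\begin{lemma}\label{twist}
If $\psi$ is a nonprincipal character modulo $d$, $(d,2n)=1$ and $y\ge1$, then
$$
\sum_{k\le y}\psi(k)\rho_n(k)\ll d\,n^{1/4}y^{1/2}(ny)^\varepsilon.
$$
\end{lemma}

\begin{proof}
Write $\rho_n=1*\chi_n*\xi_n$. The Euler factor of $\xi_n$ is $1-\ell^{-2s}$ for $\ell\nmid2n$, and $1-\ell^{-s}$ for $\ell\mid n$. For $\ell=2\nmid n$ it is a polynomial in $2^{-s}$ of degree at most $3$ with bounded coefficients. Hence $\sum_v|\xi_n(v)|v^{-1/2-\varepsilon}\ll\tau(n)$. The partial sums of $\psi$ are at most $P_1=d$ in size, and those of $\psi\chi_n$ are at most $P_2\ll(dn)^{1/2}\log4dn$. By the hyperbola method, $\sum_{k\le y}(\psi*\psi\chi_n)(k)\ll(yP_1P_2)^{1/2}$. Convolving with $\psi\xi_n$ gives the lemma.
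\end{proof}

\begin{lemma}\label{hyp}
Let $(k,q)=1$ and $T,F\ge1$. The number of pairs $t\sim T$, $f\sim F$ with $tf\equiv1\pmod k$, and with $t,f$ in prescribed classes modulo $q$, is
$$
\frac{\varphi(k)TF}{k^2q^2}+O\Big(\tau(k)^2k^{1/2}(\log2k)^2+\tau(k)\frac{T+F}k\Big).
$$
\end{lemma}

\begin{proof}
Choose representatives $t_0,f_0$ of the classes which are divisible by $k$, and put $t=t_0+qt'$, $f=f_0+qf'$. We must count solutions of $q^2t'f'\equiv1\pmod k$ in a rectangle with sides $T/q$ and $F/q$. A strip in which one variable runs over a full period contains the expected number of solutions up to $O(\tau(k))$. After removing at most $(T+F)/k$ such strips, both sides are at most $k$. Fourier expansion and Weil's bound for Kloosterman sums then give an error
$$
\ll\sum_{\substack{|h|,|h'|\le k/2\\ (h,h')\ne(0,0)}}\frac{\tau(k)\gcd(h,h',k)^{1/2}k^{1/2}}{(1+|h|)(1+|h'|)}\ll\tau(k)^2k^{1/2}(\log2k)^2.
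$$
Rounding the side lengths costs $O((T+F)/k)$.
\end{proof}

\subsection{Roots of quadratic congruences}

Fix a smooth function $\Phi\ge0$ which is supported in $[1/2,4]$ and equals $1$ on $[1,2]$. Our aim is Lemma \ref{weyl}, a mean square bound for sums of
$$
\rho_n(h;k)=\sum_{\substack{\nu\bmod k\\ k\mid n\nu^2+1}}\e(h\nu/k).
$$

Let $\chi$ be an even character modulo $q$, and let $j\ge1$. Let $\ff$ run over an orthonormal basis of Maass cusp forms for $\Gamma_0(qj)$ with character $\chi$. We write the eigenvalue of $\ff$ as $1/4+\kappa_\ff^2$, and
$$
\ff(z)=(\Im z)^{1/2}\sum_{h\ne0}\alpha_\ff(h)K_{i\kappa_\ff}(2\pi|h|\Im z)\,\e(h\Re z).
$$
The form is \emph{exceptional} if $\kappa_\ff=i\theta_\ff$ with $\theta_\ff>0$. By the theorem of Kim and Sarnak \cite{KS}, $\theta_\ff\le7/64$. For a sequence $\bb=(b_h)_{h\sim H}$ with Euclidean norm $\|\bb\|$, put $\alpha_\ff(\bb)=\sum_hb_h\alpha_\ff(h)$.

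We use the following two facts. They are in \cite{DI} for trivial $\chi$, and in \cite[Lemmas 4.4, 4.5 and Proposition 4.7]{Dr} in general. The first is the spectral large sieve: for $T\ge1$,
\begin{equation}\label{LS}
\sum_{|\kappa_\ff|\le T}\frac{|\alpha_\ff(\bb)|^2}{\cosh\pi\kappa_\ff}\ll\Big(T^2+\frac{q^{1/2}H^{1+\varepsilon}}{qj}\Big)\|\bb\|^2\ll T^2\Big(1+\frac{H^{5/4}}j\Big)\|\bb\|^2.
\end{equation}
The same bound holds for the Eisenstein series and for the holomorphic cusp forms of weight at most $T$. The second is Kuznetsov's formula. Let $S_\chi(h,h';c)=\sum_{d\bmod c}^*\bar\chi(d)\e((h\bar d+h'd)/c)$. For $h,h'\ge1$ and $\Omega\in C_c^\infty(0,\infty)$,
\begin{equation}\label{Kuz}
\sum_{qj\mid c}\frac{S_\chi(h,h';c)}c\,\Omega\Big(\frac{4\pi\sqrt{hh'}}c\Big)=\sum_\ff\frac{\widetilde\Omega(\kappa_\ff)}{\cosh\pi\kappa_\ff}\overline{\alpha_\ff(h)}\alpha_\ff(h')+(\text{Eisenstein and holomorphic terms}),
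\end{equation}
where
$$
\widetilde\Omega(\kappa)=\frac{\pi i}{2\sinh\pi\kappa}\int_0^\infty\big(J_{2i\kappa}(\xi)-J_{-2i\kappa}(\xi)\big)\Omega(\xi)\frac{d\xi}\xi.
$$
Suppose that $Z\ge2$, that $\Omega$ is supported on $\xi\asymp1/Z$, and that $\Omega^{(i)}\ll Z^i$ for $0\le i\le4$. Then the transforms in all nonexceptional terms of \eqref{Kuz} are $O((1+|\kappa|)^{-3}\log Z)$, where $\kappa$ is the spectral parameter or the weight.

The proof of the next lemma uses the exchange of levels introduced by Deshouillers and Iwaniec for \cite[Theorem 6]{DI}. The Kim--Sarnak bound leaves enough room in the iteration to lose only logarithms.

\begin{lemma}\label{exc}
For $J\ge1$ and $1\le H\le W$, uniformly in $q$ and $\chi$,
$$
\Sigma(J,W):=\sup_{\|\bb\|=1}\sum_{j\le J}\ \sum_{\substack{\ff\text{ exceptional}\\ \text{of level }qj}}\Big(\frac WH\Big)^{2\theta_\ff}|\alpha_\ff(\bb)|^2\ll\big(J+W^{1/2}+HW^{1/4}\big)(\log3JW)^{O(1)}.
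$$
\end{lemma}

\begin{proof}
Put $\Lambda=\log3JW$; this value is kept fixed when we decrease $W$ below. Put $Z=W/H$, and let $\cE_j(\bb)$ be the inner sum over $\ff$. For unit vectors $\bb,\bb'$ and real $\beta$, define
$$
\cK_j(\bb,\bb';\beta)=\sum_{h,h'}\overline{b_h}b'_{h'}\sum_{qj\mid c}\frac{S_\chi(h,h';c)}c\,\Phi(v)v^{i\beta},\qquad\text{where } v=\frac{4\pi Z\sqrt{hh'}}c.
$$
For $|\nu|\le1/2$ and $0<\xi\le1$, the power series of $J_\nu$ gives $\partial_\nu J_\nu(\xi)=(\xi/2)^\nu(\log\xi+O(1))/\Gamma(1+\nu)$. So, for small $\xi$ and uniformly for $0<\theta\le1/4$,
$$
\frac{J_{-2\theta}(\xi)-J_{2\theta}(\xi)}{\sin\pi\theta}\asymp\frac{\xi^{-2\theta}-\xi^{2\theta}}\theta.
$$
This is positive, $\gg\xi^{-2\theta}$, and $\ll\xi^{-2\theta}\log(1/\xi)$. By \eqref{LS} and \eqref{Kuz}, there are therefore constants $Z_0\ge2$ and $c_1>0$ such that, for $Z\ge Z_0$,
\begin{align}
\cE_j(\bb)&\le c_1\Re\cK_j(\bb,\bb;0)+O\big(\Lambda(1+H^{5/4}/j)\big),\label{K1}\\
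\cK_j(\bb,\bb';\beta)&\ll\Lambda(1+|\beta|)^4\big(\cE_j(\bb)+\cE_j(\bb')+1+H^{5/4}/j\big).\label{K2}
\end{align}

Let $J'\ge11\sqrt W$. Multiply \eqref{K1} by $\Phi(j/J')$, sum over $j$, and write $c=qjk$. Nonzero terms have $c\le16\pi W$, and hence $k\le11\sqrt W$. By Mellin inversion, $\Phi(j/J')=\int\check\Phi(\beta)(j/J')^{-i\beta}d\beta$ with $\check\Phi$ rapidly decreasing. Since $j=4\pi Z\sqrt{hh'}/(qkv)$, we get
$$
\sum_j\Phi(j/J')\cK_j(\bb,\bb;0)\ll\int|\check\Phi(\beta)|\sum_{k\le11\sqrt W}|\cK_k(\bb^+,\bb^-;\beta)|\,d\beta,\qquad b_h^\pm=b_hh^{\pm i\beta/2}.
$$
Put $G(W)=\Sigma(11\sqrt W,W)$. Applying \eqref{K2} and summing over dyadic $J'$, we obtain
\begin{equation}\label{rec}
\Sigma(J,W)\ll\Lambda^3\big(G(W)+J+W^{1/2}+H^{5/4}\big)\qquad(W\ge Z_0H).
\end{equation}

Let $\Theta(W)=W^{1/2}+HW^{1/4}$. If $R\ge1$ and $W\ge RZ_0H$, then $\theta_\ff\le7/64$ and \eqref{rec} give
$$
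G(W)\le R^{7/32}\,\Sigma(11\sqrt W,W/R)\le c_2\Lambda^3R^{7/32}\big(G(W/R)+\Theta(W)\big)
$$
with an absolute constant $c_2\ge1$. Choose $R=(2c_2\Lambda^3)^{32}$. Since $R^{1/4}\Theta(W/R)\le\Theta(W)$, it follows that
$$
\frac{G(W)}{\Theta(W)}\le\frac12\cdot\frac{G(W/R)}{\Theta(W/R)}+\frac{R^{1/4}}2.
$$
In the remaining range $H\le W<RZ_0H$, the large sieve \eqref{LS} gives directly $\Sigma(J,W)\ll R^{1/4}(J+\Lambda H^{5/4})$. This proves the lemma in that range, and starts an induction which yields $G(W)\ll R^{1/4}\Lambda\Theta(W)$ in general. Now use \eqref{rec}.
\end{proof}

Roots of quadratic congruences were studied through Poincar\'e series at Heegner points by Bykovski\u\i\ \cite{By} and by Duke, Friedlander and Iwaniec \cite{DFI}. Grimmelt and Merikoski \cite{GM} obtained estimates uniform in the discriminant. We follow this approach, with an average over the leading coefficient.

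\begin{lemma}\label{weyl}
Let $\psi$ be a character modulo $q$, let $N\ge1$ and let $1\le H\le W$. For every $\bb=(b_h)_{h\sim H}$,
$$
\sum_{\substack{n\le N\\ q\mid n}}\Big|\sum_{h\sim H}b_h\sum_k\psi(k)\Phi\Big(\frac{k\sqrt n}W\Big)\rho_n(h;k)\Big|^2\ll N^{1/2}W\big(N+W^{1/2}+HW^{1/4}\big)\|\bb\|^2(\log3NW)^{O(1)}.
$$
\end{lemma}

\begin{proof}
Let $\mathcal W_n$ be the sum inside the absolute value. Consider the matrices and associated points
$$
Q=\begin{pmatrix}nk&-n\nu\\-n\nu&k'\end{pmatrix},\qquad z_Q=\frac{\nu+i/\sqrt n}k\qquad(k,k',\nu\in\mathbb Z,\quad k>0,\quad kk'-n\nu^2=1).
$$
These $Q$ are exactly the positive definite symmetric integer matrices of determinant $n$ whose first row is divisible by $n$. Let $\gamma\in SL_2(\mathbb Z)$ have lower row $(\gamma_3,\gamma_4)$. The first row of $\gamma^TQ\gamma$ is congruent to $(k'\gamma_3^2,k'\gamma_3\gamma_4)$ modulo $n$, so it is divisible by $n$ if and only if $\gamma\in\Gamma_0(n)$. Thus $\Gamma_0(n)$ acts on the points $z_Q$, and different orbits give different classes of binary quadratic forms of discriminant $-4n$ and content $1$ or $2$. By the class number bound there are $O(\sqrt n\log2n)$ orbits.

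The hyperbolic distance between two of the points has hyperbolic cosine $(k_1k_2'+k_1'k_2-2n\nu_1\nu_2)/2$. This lies in $\frac12\mathbb Z$, so it is at least $3/2$ for distinct points. Hence the discs of radius $1/3$ about the points are disjoint.

For $\gamma\in\Gamma_0(n)$, the value of $k$ attached to $\gamma z_Q$ is $k|\gamma_3z_Q+\gamma_4|^2\equiv\gamma_4^2k\pmod n$. Define
$$
P(z)=\sum_{\gamma\in\Gamma_\infty\backslash\Gamma_0(n)}\psi^2(\gamma_4)\,\Phi\Big(\frac1{W\Im\gamma z}\Big)\sum_{h\sim H}b_h\e(h\Re\gamma z),
$$
where $\Gamma_\infty$ is the stabilizer of $\infty$. This function is automorphic with the even character $\chi=\bar\psi^2$. The sum $\mathcal W_n$ is the sum over the orbits of $\psi(k)P(z_Q)$, each term divided by the order (at most $3$) of the stabilizer of $z_Q$ modulo $\pm1$. Let $\Delta_{\mathbb H}$ be the Laplacian. By the local Sobolev inequality, $|P(z_Q)|^2$ is bounded by a constant times the integral of $|P|^2+|\Delta_{\mathbb H}P|^2$ over the disc about $z_Q$. So Cauchy's inequality gives
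\begin{equation}\label{sob}
|\mathcal W_n|^2\ll\sqrt n\,(\log2n)\big(\|P\|^2+\|\Delta_{\mathbb H}P\|^2\big),
\end{equation}
with $L^2$ norms over $\Gamma_0(n)\backslash\mathbb H$.

We estimate these norms by Parseval's identity. The constant function does not contribute, since $h\ne0$. Put $Z=W/H$ and $\Phi_1(v)=v^{1/2}\Phi(v)$. Unfolding and substituting $\Im z=Hs/(hW)$, we find
$$
\langle P,\ff\rangle=W^{1/2}\sum_hb_h\overline{\alpha_\ff(h)}\int_0^\infty\Phi_1\Big(\frac h{Hs}\Big)\Phi_2(s)K_{i\kappa_\ff}\Big(\frac{2\pi s}Z\Big)\frac{ds}s,
$$
where $\Phi_2\in C_c^\infty(0,\infty)$ is fixed and equals $1$ on $[1/4,4]$. The same formula holds for Eisenstein series. Mellin inversion of $\Phi_1$ separates $h$ from $s$. It replaces $b_h$ by $b_h(h/H)^{-i\beta}$, with a weight rapidly decreasing in $\beta$, and leaves the integral
$$
\int_0^\infty\Phi_2(s)s^{i\beta}K_{i\kappa}\Big(\frac{2\pi s}Z\Big)\frac{ds}s\ll(\log2Z)\times
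\begin{cases}(1+|\beta|)^4(1+|\kappa|)^{-4}e^{-\pi|\kappa|/2}&\text{if }\kappa\in\mathbb R,\\ Z^\theta&\text{if }\kappa=i\theta,\ 0<\theta\le1/4.\end{cases}
$$
For real $|\kappa|\ge1$, this bound follows by integrating the power series of $K_{i\kappa}$ by parts four times, term by term. In the other cases it follows from $K_{i\kappa}(\xi)\ll\xi^{-|\Im\kappa|}\log(2+1/\xi)$. The sequences $b_h(h/H)^{-i\beta}$ do not depend on $n$. Using \eqref{LS} for the nonexceptional spectrum, we conclude that
$$
\sum_{n\le N,\ q\mid n}\big(\|P\|^2+\|\Delta_{\mathbb H}P\|^2\big)\ll W(\log2Z)^2\big(\Sigma(N,W)+N+H^{5/4}\log2N\big)\|\bb\|^2.
$$
The lemma follows from \eqref{sob} and Lemma \ref{exc}.
\end{proof}

\section{Lower bounds}

In this section $\delta=10^{-5}$ and $y=x^{10^{-8}}$. We use the Bombieri--Vinogradov theorem with multiplicities. Suppose that each modulus $Q\le x^{1/2-\varepsilon}$ occurs with at most $\omega(Q)$ reduced classes, where $\sum\omega(Q)^2/Q\ll\cL^{O(1)}$. By Cauchy's inequality and the trivial bound $O(x/Q)$ for each error term, the total error is still $O(x\cL^{-B})$ for every fixed $B$.

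\subsection{Small numerators}\label{small}

We first prove the lower bounds of Theorem \ref{local} for $M\le x^{1/2-\delta}$. We use progressions of Type I solutions, of the kind used in \cite{Va,ET}. Let $s=(a,c,u)$ run over the triples with
$$
y<a,c\le y^2,\qquad\gcd(a,c)=1,\qquad y^4<u\le y^5,
$$
and put $\sigma=\sum_s1/(acu)\asymp\cL^3$. Given $m$, let $q=acum-1$. If $cp+a=bq$ for an integer $b$, then
$$
\frac mp=\frac1{abu}+\frac1{pacu}+\frac1{pbcu}.
$$
The ordered triple of denominators determines $a/c$, and hence $s$. Therefore
$$
X_m(p):=\sum_s\frac{\varphi(q)}{q+1}\one_{q\mid cp+a}\le6r_3(m,p).
$$
For $m\sim M$ we have $q\le x^{1/2-\delta/2}$, and each $q$ occurs at most $\tau(q+1)^3$ times. So the Bombieri--Vinogradov theorem gives
\begin{equation}\label{first}
\sum_{m\sim M}\sum_{p\le x}X_m(p)=\pi(x)\sigma\sum_{m\sim M}\frac1m+O(x/\cL)\asymp\pi(x)\cL^3.
\end{equation}
This proves the lower bound for $\cR(x,M)$.

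Next take two triples $s\ne s'$ with the same $m$, and put $g=(q,q')$. The two congruences for $p$ are compatible only if $g\mid ac'-a'c$. As $[q,q']\le x^{1-\delta}$, they then hold for $O(\pi(x)\varphi(g)/(\varphi(q)\varphi(q')))$ primes $p\le x$, by \eqref{BT}. Hence
$$
\sum_{p\le x}X_m(p)^2\ll\sum_{p\le x}X_m(p)+\frac{\pi(x)}{m^2}\sum_{s\ne s'}\frac{g\,\one_{g\mid ac'-a'c}}{acu\,a'c'u'}.
$$
If $a/c\ne a'/c'$, then $g\le y^4$. Given $g,c,a',c'$, each of $a,u,u'$ in turn lies in at most one class modulo $g$. So these terms contribute
$$
\ll\cL^3\sum_{g\le y^4}g\Big(\frac\cL g+\frac1y\Big)\Big(\frac\cL g\Big)^2\ll\cL^6
$$
to the last sum. If $a=a'$, $c=c'$ and $u<u'$, then $g$ divides both $q$ and $u'-u$. For each divisor $g$ of $q$ we have $\sum_{u'}g/u'\ll\cL$, so these terms contribute $\ll x^\varepsilon\sum_{a,c}(ac)^{-2}\ll1$. Thus
$$
\sum_{m\sim M}\sum_{p\le x}X_m(p)^2\ll\pi(x)(\cL^3+\cL^6/M).
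$$
By \eqref{first} and Cauchy's inequality, $\cA(x,M)\gg\pi(x)\min\{M,\cL^3\}$, as required.

\subsection{Large numerators}

Now let $x^{1/2-\delta}<M\le x/2$. It suffices to show that $\cA(x,M)\gg x(\log2K)^2$, where $K=\lfloor x/(2M)\rfloor$. Consider the tuples $(a,c,u,f,p)$ with
\begin{gather*}
\tfrac45K\le acu\le K,\qquad y<f\le y^2,\qquad(a,c)=(f,acu)=1,\\
KM<p\le\tfrac32KM,\qquad p\equiv-f\pmod{acu},\qquad ap\equiv-c\pmod f.
\end{gather*}
Put $m=(p+f)/(acu)$ and $b=(ap+c)/f$. Then $p\le x$, $m\sim M$, and
$$
\frac mp=\frac1{acu}+\frac1{bcu}+\frac1{pabu}.
$$
The prime $p$ lies in one reduced class modulo $acuf$. If $K\le x^{0.49}$, the Bombieri--Vinogradov theorem applies.

For larger $K$ we use a special case of a theorem of Maynard \cite[Theorem 1.2]{May}: for every fixed $B$,
$$
\sum_{q_1\le X^{0.3901}}\ \sum_{q_2\le X^{0.04}}\ \max_{(r_0,q_1q_2)=1}\ \sum_{q_3\le X^{0.07}}\ \max_{\substack{(r,q_1q_2q_3)=1\\ r\equiv r_0\ (q_1q_2)}}\Big|\pi(X;q_1q_2q_3,r)-\frac{\pi(X)}{\varphi(q_1q_2q_3)}\Big|\ll\frac X{(\log X)^B}.
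$$
In this case we further require $x^{0.04-2\delta}<a\le x^{0.04-\delta}$ and $x^{0.07-2\delta}<u\le x^{0.07-\delta}$, so that $cf\le x^{0.39+6\delta}$. We take $(q_1,q_2,q_3)=(cf,a,u)$, and $X=KM$ or $X=\frac32KM$. The class of $p$ modulo $acf$ does not depend on $u$, as the theorem requires. The multiplicity $\tau(q_1)$ is handled by Cauchy's inequality as before.

In both cases the total error is $O(x/\cL)$, and the main term for the number of tuples is
$$
\gg\pi(x)\sum_{a,c,u}\frac1{\varphi(acu)}\sum_f\frac1f\gg x\sum_{a,c,u}\frac1{acu}\gg x(\log2K)^2.
$$
For the last step take $(a,c,u)=(1,K,1)$ if $K$ is bounded. Otherwise take admissible $a,u\le K^{1/4}$, for which $\sum_c1/c\gg\varphi(a)/a$.

It remains to remove repetitions. The pair $(m,p)$ determines $f$, since $f\equiv-p\pmod m$ and $f<m$. It therefore determines $k=acu$. If it arises from two different triples $(a,c,u)$ and $(a',c',u')$, then $f$ divides the nonzero integer $ac'-a'c$. For each $k$ there are $O(x^\varepsilon)$ choices of the two triples and of $f$, and then $O(x/(Ky))$ choices of $p$. So only $O(x^{1+\varepsilon}/y)$ tuples are involved in repetitions. This completes the proof of the lower bounds in Theorem \ref{local}.

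\subsection{Almost all primes}

We prove Theorem \ref{typical}, in the notation of Section \ref{small}. Let $Y=y^{100}$, let $m,m'$ run over $(Y,Y^2]$, and put $X(p)=\sum_mX_m(p)$ and $\lambda=\sum_m1/m\asymp\cL$. Now $q=acum-1$, $q'=a'c'u'm'-1$, $g=(q,q')$ and $J=ac'-a'c$. A modulus $Q=[q,q']$ occurs at most $(\sum_{q\mid Q}\tau(q+1)^3)^2$ times, which is admissible by H\"older's inequality. So the Bombieri--Vinogradov theorem gives
$$
\sum_{p\le x}\big(X(p)-\sigma\lambda\big)^2=\pi(x)V+O(x/\cL),\qquad V=\sum_{s,s'}\frac1{acu\,a'c'u'}\sum_{m,m'}\frac{\varphi(g)\one_{g\mid J}-1}{mm'}.
$$
We claim that $V\le O(\cL^6)$.

If $J=0$, then $a=a'$ and $c=c'$. Put $n=um$ and $n'=u'm'$. The terms with $n=n'$ contribute at most $\sum\tau(n)^2/(acn)\ll\cL^6$. The other terms have $g\mid n'-n$, and contribute $O(1)$ as in Section \ref{small}.

If $J\ne0$, we use the identity
$$
\varphi(g)\one_{g\mid J}-1=\sum_{r\mid g,\ r>1}\gamma_r,\qquad
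\gamma_r=\sum_{v\mid(r,J)}\mu(r/v)\varphi(v)=\sum_{\substack{\chi\bmod r\\ \text{primitive}}}\chi(ac')\bar\chi(a'c).
$$
Only $r$ coprime to $acua'c'u'$ occur, and $|\gamma_r|\le(r,J)\le y^4$. Let $S_r$ be the sum of $1/m$ over the $m$ with $r\mid q$, and define $S_r'$ likewise. Both equal $\lambda/r+O(1/Y)$, so $S_rS_r'\ll\lambda^2/r^2+(S_r+S'_r)/Y$. Also $\sum_r(S_r+S_r')\ll x^\varepsilon$. Hence
$$
\sum_{r>y}|\gamma_r|S_rS_r'\ll\lambda^2\tau(|J|)/y+x^\varepsilon y^4/Y,
$$
and the terms with $r>y$ contribute $O(1)$ to $V$. For $1<r\le y$ we may replace $S_rS_r'$ by $\lambda^2/r^2$, at a total cost of $O(1)$. Adding back the nonnegative terms with $J=0$, we see that what is left is at most
$$
O(\cL^4)\sum_{1<r\le y}\frac1{r^2}\sum_{\substack{\chi\bmod r\\ \text{primitive}}}\Big|\sum_{a,c}\frac{\chi(a)\bar\chi(c)}{ac}\Big|^2.
$$
By M\"obius inversion, P\'olya--Vinogradov and partial summation in $a$, the inner sum is $O(x^\varepsilon r^{1/2}/y)$. So this expression is $O(1)$, and the claim follows.

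Since $\sigma\lambda\asymp\cL^4$, Chebyshev's inequality gives $X(p)\ge\sigma\lambda/2$ for all but $O(x/\cL^3)$ primes $p\le x$. Finally, if two triples $s\ne s'$ contribute to the same $X_m(p)$, then $g\le y^5$ by the discussion in Section \ref{small}. The number of $p\le x$ for which this happens for some $m$ is
$$
\ll\sum_m\sum_{s,s'}\frac{xy^5}{qq'}\ll\frac{xy^5\cL^6}Y.
$$
For the remaining primes $X_m(p)\le1$ for every $m$, so $A_3(p)\ge X(p)$. This proves Theorem \ref{typical}.

\section{Upper bound}

Clearly $\cA(x,M)\le\min\{2M\pi(x),\cR(x,M)\}$. So it remains to prove that $\cR(x,M)\ll x(\log(x/M))^2$. The representations excluded in Lemma \ref{param} contribute $O(\pi(x))$.

\subsection{Type I solutions}

The argument here is a dyadic form of those in \cite{ET,LP}. Consider the solutions with $a\sim A$, $c\sim C$, $t\sim T$, $u\sim U$ and $m\sim M$, where $A,C,T,U$ are powers of $2$. By Lemma \ref{param}, $V=ACTUM\le6x$. Since $A<2CT$, the largest of $C,T,U,M$ is $\gg V^{1/6}$. The expression
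$$
p=a(ct-a)um-t
$$
is linear in each of $c,t,u,m$, with positive coefficients $atum$, $acum-1$, $abm$, $abu$, respectively. Apply \eqref{BT} in whichever of these four variables has the longest range, and sum over the others by Lemma \ref{eta} and H\"older's inequality. This gives $O(V/\log2V)$ solutions. There are $O((i+1)^3)$ boxes with $V=2^iM$. So the Type I solutions contribute
$$
\ll\frac x\cL\Big(\log\frac xM\Big)^3\le x\Big(\log\frac xM\Big)^2.
$$

\subsection{Type II solutions}

The primes $p\le\sqrt x$ contribute $O(x^{1/2+\varepsilon})$, since $acum\le3p$ and $f\mid a^2um+1$. For powers of two $A$ and $U$, let $S=S(A,U)$ be the number of Type II tuples in Lemma \ref{param} with $a\sim A$, $u\sim U$, $m\sim M$ and $\sqrt x<p\le x$. We use the notation \eqref{w}, and put
$$
C=\frac{3x}{AN},\qquad\Delta=\max\Big\{\frac AN,\frac NA\Big\}.
$$
Then $c\le C$, so we may assume $C\ge1$, and hence $\Delta\le3x$. Applying \eqref{BT} in the variable $c$, and then Lemma \ref{div}(iii), we get
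\begin{equation}\label{basic}
S\ll\frac C{\log2C}\sum_{a\sim A}\sum_nw(n)\eta(an)\tau(a^2n+1)\ll\frac{x\cL}{\log2C}.
\end{equation}
We improve this in four cases, in all of which $C\le x^{1/100}$. Let $B$ be a sufficiently large absolute constant.

We begin with a reduction which will be used in Cases 1 and 3. \emph{If $A\le N$ and $C\le x^{1/100}$, then the tuples with $\min\{t,f\}\le x^{1/10}$ contribute $O(x)$ to $S$.} To see this, we may assume by symmetry that $M\ge U$, so that $M\ge x^{0.24}$. Fix $a,c,u$ and $f\le x^{1/10}$. Then $m$ lies in at most one class modulo $f$, and $p$ runs over a progression with difference $acuf$. By \eqref{BT} there are $O(\eta(acuf)M/(f\cL))$ solutions. If we fix $t\le x^{1/10}$ instead of $f$, then $m$ lies in at most one class modulo $t$, and $p=(abum-1)/t$ runs over a progression with difference $abu$. This gives $O(\eta(abu)M/(t\cL))$ solutions. By Lemma \ref{eta}, both bounds sum to $O(ACUM)=O(x)$.

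The remaining tuples lie in $O(\cL)$ boxes
\begin{equation}\label{boxes}
t\sim T,\quad f\sim F,\qquad\text{where}\quad T,F\gg x^{1/10},\quad TF\asymp A^2N.
\end{equation}

\medskip

{\bf Case 1.} \textit{Suppose that $M\ge3x^{0.99}$. Then $S\ll x$.}

\medskip

Here $AUC\le x^{1/100}$. Fix $a,c,u$ and a box \eqref{boxes}, and put $k=a^2u$. Each pair $(t,f)$ in the box with $tf\equiv1\pmod k$ defines integers $m=(tf-1)/k$ and $acum-f$. If $(d,acu)=1$, then $d\mid acum-f$ is equivalent to $f(ct-a)\equiv c\pmod d$. This congruence has $\varphi(d)$ solutions $(t,f)$ modulo $d$. Use the sieve weights of level $D=x^{1/100}$. By Lemma \ref{hyp} and \eqref{sieve}, the number of solutions in the box is at most
$$
\frac{\varphi(k)TF}{k^2}\sum_{(d,acu)=1}\lambda_d\frac{\varphi(d)}{d^2}+O\big(D^2x^\varepsilon(k^{1/2}+Mx^{-1/10})\big)\ll\frac{\eta(acu)M}\cL.
$$
Summing over the boxes and over $a,c,u$ gives $S\ll x$.

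There are $O((\log(x/M))^2)$ pairs $(A,U)$, so Theorem \ref{local} is proved for such $M$. From now on $M<3x^{0.99}$, and our goal is $\sum_{A,U}S\ll x\cL^2$.

\medskip

{\bf Case 2.} \textit{Suppose that $A\le N$ and $C\le\cL^B$. Then $S\ll x\cL/\log\cL$.}

\medskip

Use the weights of level $D=\cL^{1/4}$, restricted to $(d,acnf)=1$. By orthogonality,
$$
S\le\sum_{c\le C}\sum_{a\sim A}\sum_nw(n)\sum_{f\mid a^2n+1}\sum_d\frac{\lambda_d}{\varphi(d)}\sum_{\psi\bmod d}\psi(f)\bar\psi(acn).
$$
By \eqref{sieve}, the principal characters contribute $O(\eta(c)\eta(an)\eta(f)/\log D)$ to the sum over $d$. Lemma \ref{div}(ii) with $g=1*\eta$ shows that their total contribution is $O(x\cL/\log\cL)$.

For nonprincipal $\psi$ we apply Lemma \ref{div}(ii) to $g=|1*\psi|$. We have $|1+z|\le\frac32+\frac12\Re z$ for $|z|\le1$. Also
$$
\sum_{\ell\le N}\frac{\Re\psi(\ell)}\ell=\log|L(1+1/\log N,\psi)|+O(1)\le\log\log3d+O(1).
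$$
Hence $\sum_{a,n}w(n)g(a^2n+1)\ll AN(\cL\log3d)^{1/2}$. The nonprincipal characters therefore contribute $O(xD(\cL\log\cL)^{1/2})$, which is acceptable.

\medskip

{\bf Case 3.} \textit{Suppose that $A\le N$, $\cL^B<C\le x^{1/100}$ and $\Delta\ge\cL^B$. Then $S\ll x\cL/\log\Delta$.}

\medskip

Use the weights of level $D=\Delta^{1/200}$. Let $s=(a,t,f)$ run over all triples with $a\sim A$, $(t,f)$ in one of the boxes \eqref{boxes}, and $tf\equiv1\pmod{a^2}$. Put $n=(tf-1)/a^2$ and
$$
E(s)=\sum_{(d,an)=1}\lambda_dE_d(s),\qquad E_d(s)=\#\{c\le C:\ d\mid acn-f\}-\frac{\lfloor C\rfloor}d.
$$
Note that $|E_d(s)|\le1$ for these $d$. By \eqref{sieve}, the number of $c\le C$ for which $acn-f$ is a prime exceeding $\sqrt x$ is at most $E(s)+O(C\eta(an)/\log D)$. So Lemma \ref{div}(iii) gives
\begin{equation}\label{case3}
S\ll\frac{x\cL}{\log\Delta}+\Big(\sum_sw(n)^2\Big)^{1/2}\Big(\sum_sE(s)^2\Big)^{1/2}.
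\end{equation}
By Cauchy's inequality and \eqref{shiu},
$$
\sum_sw(n)^2\le\sum_{a\sim A}\sum_{n\le4N}\tau(n)^2\tau(a^2n+1)\ll AN\cL^{O(1)}.
$$

The last sum in \eqref{case3} no longer contains $w(n)$, so Lemma \ref{hyp} applies to it. Fix $a$ and a box, and expand the square. The term indexed by $d,d'$ is bounded by $1$, and it depends only on $(t,f)$ modulo $[d,d']\le D^2$. Lemma \ref{hyp} with $k=a^2$ therefore gives
\begin{equation}\label{model}
\sum_{t,f}E(s)^2=\frac{\varphi(a^2)TF}{a^4}\,\mathbb E(E^2)+O\big(D^6\tau(a^2)^2\cL^2(A+Nx^{-1/10})\big).
\end{equation}
Here $\mathbb E$ is the mean over all pairs $(t,f)$ modulo the product $\Pi$ of the primes $\ell\le D$ not dividing $2a$, with $n\equiv(tf-1)/a^2\pmod\Pi$.

To bound this mean, condition on the value of $\Pi'=\Pi/(\Pi,n)$. Then only $d\mid\Pi'$ occur, and $E$ depends only on $\xi=f/(an)\equiv af/(tf-1)\pmod{\Pi'}$. Modulo a prime $\ell\mid\Pi'$ there are $\ell^2-\ell+1$ pairs with $tf\not\equiv1$, and each value of $\xi$ is taken by at most $\ell$ of them. So the distribution of $\xi$ is at most $\eta(\Pi')\ll\cL$ times the uniform distribution. For uniform $\xi$, the mean of $E_dE_{d'}$ is
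$$
\frac{\#\{c,c'\le C:\ c\equiv c'\bmod(d,d')\}}{[d,d']}-\frac{\lfloor C\rfloor^2}{dd'}\ll\frac C{[d,d']}.
$$
Thus $\mathbb E(E^2)\ll C\cL^4$. Since $D^6(A+Nx^{-1/10})\ll N$, summing \eqref{model} over $a$ and the boxes gives $\sum_sE(s)^2\ll ANC\cL^{O(1)}$. The second term in \eqref{case3} is therefore $\ll xC^{-1/2}\cL^{O(1)}\ll x$, if $B$ is large enough.

\medskip

{\bf Case 4.} \textit{Suppose that $A>N$, $C\le x^{1/100}$ and $\Delta\ge\cL^B$. Then $S\ll x\cL/\log\Delta$.}

\medskip

Here $A\ge x^{0.49}$ and $N\le\sqrt{3x}$. Let $k=\min\{t,f\}$. We count the tuples with $k=f$ and those with $k=t$ separately, by the same method. Split them according to $k\sqrt n\sim W$, where $W$ is a power of $2$, and put $\Xi=A\sqrt N/W$. Then $a/k\le4\Xi$, and $k^2\le a^2n+1$ gives $W\le9AN$. When $k=t$, the inequality $t\ge2a/c$ also allows us to assume that
\begin{equation}\label{tlarge}
W/\sqrt N\gg x^{0.48}.
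\end{equation}

Fix an even Schwartz function $\omega\ge0$ with $\omega\ge1$ on $[-4,4]$ and with $\widehat\omega$ supported in $[-1,1]$. Use the weights of level $D=\Delta^{1/200}$. For fixed $u,m,c,W$, the number of tuples is at most
$$
\sum_{(d,cn)=1}\lambda_d\,\mathcal N_d,\qquad\mathcal N_d=\sum_{(k,d)=1}\Phi\Big(\frac{k\sqrt n}W\Big)\sum_{\substack{a\in\mathbb Z,\ k\mid a^2n+1\\ d\mid acn-f}}\omega\Big(\frac a{k\Xi}\Big),
$$
where $f$ stands for $k$ in the first count and for $(a^2n+1)/k$ in the second. Write $a\equiv d\nu+kr\pmod{dk}$, with $\nu$ modulo $k$ and $r$ modulo $d$. The two conditions on $a$ become $k\mid nd^2\nu^2+1$ and
\begin{equation}\label{cong}
cnr\equiv1\pmod d\quad\text{if }k=f,\qquad\qquad k^2nr(c-r)\equiv1\pmod d\quad\text{if }k=t.
\end{equation}
For each $r$, write the indicator function of the $k$ coprime to $d$ which satisfy \eqref{cong} as $\sum_{\psi\bmod d}\gamma(r,\psi)\psi(k)$. The coefficients depend on $c$ and $n$, and satisfy $|\gamma(r,\psi)|\le1$. Poisson summation in $a$ gives
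\begin{equation}\label{poisson}
\mathcal N_d=\frac\Xi d\sum_{r\bmod d}\ \sum_{\psi\bmod d}\gamma(r,\psi)\sum_{|h|\le d/\Xi}\widehat\omega\Big(\frac{h\Xi}d\Big)\e\Big(\frac{hr}d\Big)\sum_k\psi(k)\Phi\Big(\frac{k\sqrt n}W\Big)\rho_{nd^2}(h;k).
\end{equation}
Note that $\rho_{nd^2}(0;k)=\rho_n(k)$ when $(k,d)=1$. We divide \eqref{poisson} into three parts.

\smallskip
\emph{The terms with $h=0$ and $\psi$ principal.} They sum to
$$
\widehat\omega(0)\,\Xi\,g(d)\sum_{(k,d)=1}\Phi(k\sqrt n/W)\rho_n(k),
$$
where $g(d)$ is the proportion of pairs $(r,k)\in(\mathbb Z/d\mathbb Z)\times(\mathbb Z/d\mathbb Z)^*$ satisfying \eqref{cong}. The function $g$ is multiplicative. For $\ell\nmid2cn$ we have $g(\ell)=1/\ell$ in the first count. In the second count,
$$
g(\ell)=\frac1{\ell(\ell-1)}\sum_{r\not\equiv0,c}\Big(1+\Big(\frac{nr(c-r)}\ell\Big)\Big)=\frac{\ell-2-\chi_n(\ell)}{\ell(\ell-1)}.
$$
So \eqref{sieve} applies to the sum over $d$ coprime to $cnk$. Since $\Xi\asymp A/k$ on the support of $\Phi$, Lemma \ref{div}(i) shows that these terms contribute to $S$
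$$
\ll\frac A{\log D}\sum_{c\le C}\eta(c)\sum_nw(n)\eta(n)\sum_{k\le x^2}\frac{\rho_n(k)}{\varphi(k)}\ll\frac{x\cL}{\log\Delta}.
$$

\emph{The terms with $h=0$ and $\psi$ nonprincipal.} They occur only when $k=t$. By Lemma \ref{twist}, partial summation and \eqref{tlarge}, each pair $(r,\psi)$ contributes
$$
\ll AN^{1/4}(W/\sqrt N)^{-1/2}x^\varepsilon\ll Ax^{-1/10}
$$
to $\mathcal N_d$. Their total contribution to $S$ is $\ll D^3\cL\,CNAx^{-1/10}\ll x$.

\smallskip
\emph{The terms with $h\ne0$.} Fix $c,W,d,r,\psi$, the sign of $h$, and a dyadic range $|h|\sim H$. We have $H\le d/\Xi\le\min\{9d\sqrt N,\,dW\}$. Let $\mathcal B_n$ be the corresponding part of \eqref{poisson}, without the factor $\gamma(r,\psi)$. The sum $\rho_{nd^2}(h;k)$ is even in $h$. The coefficients $b_h=\widehat\omega(h\Xi/d)\e(\pm hr/d)$ do not depend on $n$, and $\|\bb\|^2\ll d/\Xi$. Apply Lemma \ref{weyl} with $(d,\,4Nd^2,\,dW)$ in place of $(q,N,W)$, keeping only the terms indexed by $nd^2$. Because $N<A$, we have
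$$
4Nd^2+(dW)^{1/2}+H(dW)^{1/4}\ll d^2(AN)^{1/2}.
$$
Therefore
$$
\sum_{n\le4N}|\mathcal B_n|^2\ll\frac{\Xi^2}{d^2}\cdot dN^{1/2}\cdot dW\cdot d^2(AN)^{1/2}\cdot\frac d\Xi\,\cL^{O(1)}=d^3A^2N\Delta^{-1/2}\cL^{O(1)}.
$$
As $\sum_nw(n)^2\ll N\cL^3$, Cauchy's inequality gives $\sum_nw(n)|\mathcal B_n|\ll d^{3/2}AN\Delta^{-1/4}\cL^{O(1)}$. Summing over $c,W,d,r,\psi,H$, we get a contribution $\ll xD^{9/2}\Delta^{-1/4}\cL^{O(1)}\ll x$, if $B$ is large enough. This settles Case 4.

\medskip

We now sum over $A$ and $U$. Put $i=\lfloor\log_2C\rfloor$ and $j=\lfloor\log_2\Delta\rfloor$, with logarithms to base $2$. Both are nonnegative and $O(\cL)$, and each pair $(i,j)$ comes from $O(1)$ pairs $(A,U)$.

By \eqref{basic}, the pairs with $\Delta<\cL^B$ contribute $O(x\cL(\log\cL)^2)$. Case 2 covers $O(\cL\log\cL)$ pairs, which contribute $O(x\cL^2)$. Every other pair satisfies
$$
S\ll\frac{x\cL}{1+\max\{i,j\}}.
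$$
This follows from \eqref{basic} alone if $C>x^{1/100}$, and from \eqref{basic} with Cases 3 and 4 otherwise. Since
$$
\sum_{0\le i,j\ll\cL}\frac1{1+\max\{i,j\}}\ll\cL,
$$
we obtain $\sum_{A,U}S\ll x\cL^2$. This completes the proof of Theorem \ref{local}, and with it that of Theorem \ref{main}.

\medskip

We have not obtained an asymptotic formula. That would require an asymptotic count of the primes in Lemma \ref{param} in ranges where we have only sieve bounds. It would also require control, in all ranges, of the fractions with more than one representation. A heuristic computation of local densities suggests that
$$
\sum_{p\le x}A_3(p)\sim\frac{17}{96}\prod_\ell\Big(1-\frac2{\ell^3}+\frac1{\ell^4}\Big)\,x(\log x)^3,
$$
where $17/96=1/32+7/48$ is the sum of the contributions of Types I and II. We state this only as a conjecture.

\begin{thebibliography}{99}

\bibitem{By} V. A. Bykovski\u\i, Spectral expansions of certain automorphic functions and their number-theoretic applications, \emph{Zap. Nauchn. Sem. LOMI} \textbf{134} (1984), 15--33.

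\bibitem{CDFHP} E. S. Croot, D. E. Dobbs, J. B. Friedlander, A. J. Hetzel and F. Pappalardi, Binary Egyptian fractions, \emph{J. Number Theory} \textbf{84} (2000), 63--79.

\bibitem{DI} J.-M. Deshouillers and H. Iwaniec, Kloosterman sums and Fourier coefficients of cusp forms, \emph{Invent. Math.} \textbf{70} (1982), 219--288.

\bibitem{Dr} S. Drappeau, Sums of Kloosterman sums in arithmetic progressions, and the error term in the dispersion method, \emph{Proc. London Math. Soc.} \textbf{114} (2017), 684--732.

\bibitem{DFI} W. Duke, J. B. Friedlander and H. Iwaniec, Equidistribution of roots of a quadratic congruence to prime moduli, \emph{Ann. of Math.} \textbf{141} (1995), 423--441.

\bibitem{ET} C. Elsholtz and T. Tao, Counting the number of solutions to the Erd\H os--Straus equation on unit fractions, \emph{J. Aust. Math. Soc.} \textbf{94} (2013), 50--105.

\bibitem{GM} L. Grimmelt and J. Merikoski, On the greatest prime factor and uniform equidistribution of quadratic polynomials, arXiv:2505.00493.

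\bibitem{Guy} R. K. Guy, \emph{Unsolved Problems in Number Theory}, 2nd ed., Springer, 1994.

\bibitem{IK} H. Iwaniec and E. Kowalski, \emph{Analytic Number Theory}, Amer. Math. Soc., 2004.

\bibitem{KS} H. H. Kim and P. Sarnak, Refined estimates towards the Ramanujan and Selberg conjectures, Appendix 2 to H. H. Kim, \emph{J. Amer. Math. Soc.} \textbf{16} (2003), 139--183.

\bibitem{LP} F. Luca and F. Pappalardi, On ternary Egyptian fractions with prime denominator, \emph{Res. Number Theory} \textbf{5} (2019), no.~4; arXiv:1905.06151.

\bibitem{May} J. Maynard, Primes in arithmetic progressions to large moduli III: Uniform residue classes, arXiv:2006.08250.

\bibitem{MP} A. Mond and J. Portier, Ternary Egyptian fractions with prime denominator, arXiv:2201.11805.

\bibitem{PW} C. Pomerance and A. Weingartner, Exceptions to the Erd\H os--Straus--Schinzel conjecture, arXiv:2511.16817.

\bibitem{Shiu} P. Shiu, A Brun--Titchmarsh theorem for multiplicative functions, \emph{J. Reine Angew. Math.} \textbf{313} (1980), 161--170.

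\bibitem{Va} R. C. Vaughan, On a problem of Erd\H os, Straus and Schinzel, \emph{Mathematika} \textbf{17} (1970), 193--198.

\end{thebibliography}

\end{document}
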